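\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\har}[1]{\mathcal{K}^{[-1,0]}(#1)}
\newcommand{\lperp}{{}^\perp}
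\newcommand{\ltens}{\otimes^{\mathbf{L}}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}

\title[Relative $2$-term categories and the fibre of the unit]
{Relative $2$-term categories and the fibre of the unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fang--Gorsky--Palu--Plamondon--Pressland
which presents homotopy categories of $2$-term complexes as ideal quotients of
relative $2$-term categories of non-positive dg categories. The quotient functor
is a derived tensor product, and we study the fibre of its unit of adjunction.
One vanishing statement, applied to this fibre, gives fullness, bijectivity on
extension groups and the description of the kernel. The same statement
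identifies the injective objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categories of $2$-term objects appear in cluster theory as the fundamental
domains of Amiot \cite{Amiot}, which model cluster categories inside the perfect
derived category of a non-positive dg algebra $\Gamma$. Br\"ustle and Yang
\cite{BY} showed that killing the morphisms from $\Sigma\Gamma$ to $\Gamma$
turns such a domain into the homotopy category of $2$-term complexes of
projective $\HH^0\Gamma$-modules. For Wu's Higgs categories \cite{Wu}, and for
the categories of walks of gentle algebras \cite{GNP}, only those $2$-term
objects satisfying an orthogonality condition are relevant. Fang, Gorsky, Palu,
Plamondon and Pressland treated all of these situations by means of the
following result \cite[Thm.~B]{FGPPP}, of which we give a new proof.

\begin{thmx}[= Theorems~\ref{t:0Aus} and \ref{t:functors}]\label{t:main}
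Suppose that $\cA$ is a dg category concentrated in non-positive degrees, and
that $\cE\subseteq\cA$ is a full subcategory such that $\add\cE$ is covariantly
finite in $\add\cA$ (which holds if it is covariantly finite in $\per\cA$). Put
\[
\cC=\lperp(\Sigma\cE)=\{X\in\cA*\Sigma\cA:\Hom(X,\Sigma\cE)=0\}.
\]
\begin{enumerate}
\item The subcategory $\cC\subseteq\per\cA$ is extension-closed, and its induced
extriangulated structure is $0$-Auslander.
\item Its projectives form the category $\add\cA$, and its injectives form the
Bongartz co-completion of $\cE$.
\item The derived tensor products along
$\cA\to\HH^0\cA\to\HH^0\cA/\HH^0\cE$ restrict to extriangulated functors
\[
\cC\xrightarrow{\ G\ }\lperp(\Sigma\HH^0\cE)\xrightarrow{\ F\ }
\har{(\proj\HH^0\cA)/\HH^0\cE}.
\]
Both are full, essentially surjective and bijective on extension groups. The
morphisms with injective domain and projective codomain generate the ideal
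$\ker(FG)$.
\end{enumerate}
\end{thmx}

The last category is written without inner brackets in \cite{FGPPP}. We use the
additive quotient of $\proj\HH^0\cA$, as does Chen \cite{Chen}. One could
instead use $\proj(\HH^0\cA/\HH^0\cE)$. This changes nothing in the
Krull--Schmidt case, and in general it affects only the essential surjectivity
of $F$, which can then be false (Remark~\ref{r:idempotents} and
Example~\ref{e:node}).

Several proofs of Theorem~\ref{t:main}, or of parts of it, are known. The
original one takes the fullness of $G$ from \cite[Prop.~A.5]{BY}, uses silting
theory to find the injectives, and computes the kernel by lifting a homotopy and
correcting the given morphism in stages. The shortest that we know is due to
Chen \cite{Chen}, and deals with (i) and the composite $FG$. He first removes
$\cE$ by forming a quotient of exact dg categories. He then computes the
morphisms into projectives and into their shifts, and applies the five lemma to
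the long exact sequences of the ideal quotient, which is extriangulated by
\cite[Thm.~A]{FGPPP}. Yang \cite{Yang} builds a related functor explicitly from
a Frobenius model. Silberberg \cite{Silberberg} and Zhang--Zhou--Zhu \cite{ZZZ}
obtain analogues for longer complexes, working in categories without non-zero
projective-injectives. Le and Zhu \cite{LZ} give criteria for general triangle
functors by repeated use of the four lemma.

Our argument keeps $\cE$ in place, and moves the problem into the derived
category of $\cA$ by adjunction. If $T$ is the derived tensor product inducing
$FG$, then its unit fits into a functorial triangle
\[
NY\longrightarrow Y\longrightarrow TY\longrightarrow\Sigma NY,
\]
where $N$ is the derived tensor product with the kernel of
$\cA\to\HH^0\cA/\HH^0\cE$. In degree zero cohomology this kernel is generated by
$\cE$, and it follows at once that
\begin{equation}\label{eq:key}
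\Hom(X,\Sigma^iNY)=0\qquad\text{for all $X\in\cC$, $Y\in\cA*\Sigma\cA$ and
$i\geq1$.}
\end{equation}
This gives fullness and bijectivity on extension groups, and two further uses of
it factor each morphism in the kernel. The functor $G$ is covered by the case in
which $\cE$ is empty. We need no dg quotient, no extriangulated structure on an
ideal quotient, no five lemma and no chain homotopies. Beyond the axioms of a
triangulated category, the only input is the basic formalism of derived tensor
products \cite{Keller}.

The ingredients have familiar sources. Estimating the fibre of a unit is a
standard way to prove Hurewicz-type theorems. Lemma~\ref{l:vanishing} is a dg
version of an observation of Auslander and Smal\o{} \cite[Prop.~5.8]{AS} which
is basic to $\tau$-tilting theory \cite{AIR}. The arguments for the projective
objects and for essential surjectivity are those of \cite{FGPPP}, as is the idea
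of using an injective coresolution to study the kernel. Our contribution is to
derive the rest of (iii) from \eqref{eq:key}.

\section*{Structure of the paper}

Section~\ref{s:2term} contains the vanishing lemma and the proof of parts (i)
and (ii) of Theorem~\ref{t:main}. Part (iii) is proved in
Section~\ref{s:tensor}. The examples in Section~\ref{s:examples} are not needed
for the proof.

\section{Relative \texorpdfstring{$2$}{2}-term categories}\label{s:2term}

We fix $\cA$, $\cE$ and $\cC$ as in Theorem~\ref{t:main}, over a commutative
ground ring. Modules are right modules, and $\Hom$ denotes morphisms in the
relevant derived category. Objects $A\in\cA$ are identified with representable
modules, so that $\Hom(A,\Sigma^iM)=\HH^iM(A)$ for $M\in\cD(\cA)$. We put
$\cP=\add\cA$, and call $M$ \emph{connective} if $\Hom(\cP,\Sigma^iM)=0$ for all
$i>0$. The category $\cA*\Sigma\cA:=\cP*\Sigma\cP$ of \emph{$2$-term objects}
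consists of those $X$ admitting a triangle
\begin{equation}\label{eq:pres}
X^{-1}\xrightarrow{\ x\ }X^0\longrightarrow X\longrightarrow\Sigma X^{-1},
\qquad X^{-1},X^0\in\cP.
\end{equation}
All such objects are connective.

An extension-closed subcategory of a triangulated category is extriangulated,
with $\mathbb{E}(X,Y)=\Hom(X,\Sigma Y)$ and with conflations given by the
triangles whose three terms it contains \cite[Rem.~2.18]{NP}. A triangle functor
carrying one such subcategory into another preserves these data, and so
restricts to an extriangulated functor. An extriangulated category is
\emph{$0$-Auslander} \cite{GNP} if every object $X$ has a conflation
$P_1\infl P_0\defl X$ with $P_0$ and $P_1$ projective, and every projective $P$
has a conflation $P\infl E\defl I$ with $E$ projective-injective and $I$
injective.

By hypothesis, every $P\in\cP$ admits a triangle
\begin{equation}\label{eq:bong}
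P\xrightarrow{\ \varphi\ }E\longrightarrow I\longrightarrow\Sigma P
\end{equation}
in which $\varphi$ is a left $\add\cE$-approximation. The \emph{Bongartz
co-completion} $\cI$ of $\cE$ is the union of the categories $\add(E\oplus I)$
over all such triangles.

\begin{theorem}\label{t:0Aus}
The subcategory $\cC\subseteq\per\cA$ is extension-closed and $0$-Auslander,
with projectives $\cP$ and injectives $\cI$. Every $X\in\cC$ has a conflation
$X\infl I^0\defl I^1$ with $I^0,I^1\in\cI$.
\end{theorem}

The proof uses two lemmas. The first is standard (cf.~\cite[\S2]{IY}), and we
include its proof for completeness.

\begin{lemma}\label{l:closed}
The categories $\cA*\Sigma\cA$ and $\cC$ are closed under extensions and direct
summands.
\end{lemma}

\begin{proof}
It is enough to treat $\cA*\Sigma\cA$. The triangles defining $\cP*\cP$ and
$\Sigma\cP*\cP$ split, so associativity of $*$ gives
$\cP*\Sigma\cP*\cP*\Sigma\cP\subseteq\cP*\cP*\Sigma\cP*\Sigma\cP=\cP*\Sigma\cP$.

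Now suppose that $X=X_1\oplus X_2$ in \eqref{eq:pres}, and write $p_1,p_2$ for
the components of $p\colon X^0\to X$. The map
$p_1\oplus p_2\colon X^0\oplus X^0\to X$ restricts to $p$ on the diagonal, and
factors through $p$ because $\Hom(\cP,\Sigma X^{-1})=0$. It is therefore
isomorphic to $(p\ \ 0)$, whose cocone is $X^{-1}\oplus X^0$. Thus the cocone of
each $p_j$ lies in $\cP$, and $X_j$ is $2$-term.
\end{proof}

\begin{definition}
An object $M\in\cD(\cA)$ is \emph{$\cE$-generated} if it is connective and every
morphism from an object of $\cP$ to $M$ factors through $\add\cE$.
\end{definition}

This property passes to finite direct sums and to direct summands, and it
suffices to test it on morphisms from objects of $\cA$.

\begin{lemma}\label{l:vanishing}
Let $X$ be as in \eqref{eq:pres}.
\begin{enumerate}
\item We have $X\in\cC$ if and only if every morphism from $X^{-1}$ to an object
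of $\add\cE$ factors through $x$.
\item If $X\in\cC$ and $M$ is $\cE$-generated, then $\Hom(X,\Sigma^iM)=0$ for
all $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For connective $M$ and $i\geq1$, the triangle \eqref{eq:pres} gives an exact
sequence
\[
\Hom(X^0,\Sigma^{i-1}M)\xrightarrow{\ x^*\ }\Hom(X^{-1},\Sigma^{i-1}M)
\longrightarrow\Hom(X,\Sigma^iM)\longrightarrow0.
\]
Taking $i=1$ and $M\in\add\cE$ proves (i). In (ii), the second term is zero for
$i\geq2$. For $i=1$, any morphism $X^{-1}\to M$ factors through $\add\cE$, hence
through $x$ by (i), so $x^*$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:0Aus}]
The category $\cC$ is extriangulated by Lemma~\ref{l:closed}. Since $2$-term
objects are connective, the objects of $\cP$ lie in $\cC$ and are projective
there. For $X\in\cC$, the triangle \eqref{eq:pres} is thus a projective
resolution. It splits when $X$ is projective, so that $X\in\cP$ in this case.

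In \eqref{eq:bong}, we have $I\in\cC$ by Lemma~\ref{l:vanishing}(i). Moreover,
$I$ is $\cE$-generated, since $\Hom(\cP,\Sigma P)=0$ shows that morphisms from
$\cP$ to $I$ lift to $E$. Hence every object of $\cI$ lies in $\cC$ and is
$\cE$-generated, so is injective by Lemma~\ref{l:vanishing}(ii). The conflations
\eqref{eq:bong} now show that $\cC$ is $0$-Auslander.

Finally, let $X\in\cC$, and let $\varphi\colon X^0\to E$ be a left
$\add\cE$-approximation. Then $\varphi x$ is one as well, by
Lemma~\ref{l:vanishing}(i). The octahedral axiom for this composition provides a
conflation
\[
X\infl\cone(\varphi x)\defl\cone(\varphi)
\]
whose last two terms lie in $\cI$. It splits when $X$ is injective, so that
$X\in\cI$ in this case.
\end{proof}

\section{Derived tensor products}\label{s:tensor}

Let $\cB=\HH^0\cA/\HH^0\cE$ be the quotient of $\HH^0\cA$ by the ideal generated
by the identity morphisms of the objects of $\cE$. Since $\cA$ is non-positively
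graded, there is a surjective dg functor $\cA\to\cB$. We write
\[
T=-\ltens_{\cA}\cB\colon\cD(\cA)\longrightarrow\cD(\cB).
\]
This triangle functor is the composite of the derived tensor products along
$\cA\to\HH^0\cA$ and $\HH^0\cA\to\cB$, and is left adjoint to restriction of
scalars \cite[\S6]{Keller}. It vanishes on $\cE$.

Let $\cQ\subseteq\proj\cB$ be the essential image of $\cP$ under $T$. Both $\cP$
and $\proj\HH^0\cA$ are the idempotent completion of the additive hull of
$\HH^0\cA$, and $-\ltens_{\cA}\HH^0\cA$ identifies them. By the Yoneda lemma,
$T$ then identifies $(\proj\HH^0\cA)/\HH^0\cE$ with $\cQ$. We regard $\har{\cQ}$
as the full subcategory $\cQ*\Sigma\cQ$ of $\per\cB$, which is extension-closed
by the argument of Lemma~\ref{l:closed}. It contains the image under $T$ of
every $2$-term object. Lastly, $\lperp(\Sigma\HH^0\cE)$ denotes the analogue of
$\cC$ for the pair $\HH^0\cE\subseteq\HH^0\cA$.

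\begin{theorem}\label{t:functors}
The functors $-\ltens_{\cA}\HH^0\cA$ and $-\ltens_{\HH^0\cA}\cB$ restrict to
extriangulated functors
\[
G\colon\cC\to\lperp(\Sigma\HH^0\cE),\qquad
F\colon\lperp(\Sigma\HH^0\cE)\to\har{\cQ},
\]
which are full, essentially surjective and bijective on extension groups. The
kernel of $FG$ is the ideal $J$ generated by the morphisms from objects of $\cI$
to objects of $\cP$.
\end{theorem}

We prove this in four lemmas. Let $\cN$ be the kernel of $\cA\to\cB$, a dg
$\cA$-bimodule, and consider the triangle endofunctor $N=-\ltens_{\cA}\cN$ of
$\cD(\cA)$. Tensoring a cofibrant resolution of $M$ with
$0\to\cN\to\cA\to\cB\to0$ yields a triangle
\[
NM\xrightarrow{\ \varepsilon_M\ }M\longrightarrow TM\longrightarrow\Sigma NM
\]
in $\cD(\cA)$, natural in $M$, whose middle map is the unit of the adjunction.
Applying $\Hom(X,-)$, we obtain the exact sequence
\begin{equation}\label{eq:les}
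\Hom(X,NM)\xrightarrow{\ \varepsilon_M\circ-\ }\Hom(X,M)\xrightarrow{\ T\ }
\Hom(TX,TM)\longrightarrow\Hom(X,\Sigma NM).
\end{equation}

\begin{lemma}\label{l:fibre}
If $X\in\cC$ and $Y$ is $2$-term, then $\Hom(X,\Sigma^iNY)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Let $A\in\cA$. The module $NA=\cN(-,A)$ is concentrated in non-positive degrees.
Since $\cN$ agrees with $\cA$ in negative degrees, $\HH^0\cN$ is the ideal of
$\HH^0\cA$ generated by $\cE$. An element of $\Hom(A',NA)=\HH^0\cN(A',A)$, for
$A'\in\cA$, is therefore a finite sum $\sum_jg_jf_j$ with $f_j\colon A'\to E_j$,
$g_j\colon E_j\to A$ and $E_j\in\cE$. Each $g_j$ itself belongs to the ideal, so
is a morphism $E_j\to NA$. Thus $NA$ is $\cE$-generated, and hence so is $NP$
for every $P\in\cP$.

For $Y\in\cP$ the claim is now Lemma~\ref{l:vanishing}(ii). The general case
follows because $NY$ is the cone of a morphism $NY^{-1}\to NY^0$ with
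$Y^{-1},Y^0\in\cP$.
\end{proof}

\begin{lemma}\label{l:full}
If $X\in\cC$ and $Y$ is $2$-term, then $T$ is surjective on $\Hom(X,Y)$ and
bijective on $\Hom(X,\Sigma Y)$.
\end{lemma}

\begin{proof}
Take $M=Y$ and $M=\Sigma Y$ in \eqref{eq:les}, and apply Lemma~\ref{l:fibre}.
\end{proof}

\begin{lemma}\label{l:kernel}
The kernel of $T|_{\cC}$ is $J$.
\end{lemma}

\begin{proof}
In \eqref{eq:bong} we have $TE=0$, so $TI\cong\Sigma TP$. As $\cB$ is
concentrated in degree zero, it follows that $\Hom(T\cI,T\cP)=0$. Hence $T$
vanishes on $J$.

Conversely, let $f\colon X\to Y$ be a morphism of $\cC$ with $Tf=0$. Choose
conflations
\[
X\overset{j}{\infl}I^0\defl I^1,\qquad Y^{-1}\infl Y^0\overset{p}{\defl}Y
\]
with $I^0,I^1\in\cI$ and $Y^{-1},Y^0\in\cP$, using Theorem~\ref{t:0Aus}. By
\eqref{eq:les}, we have $f=\varepsilon_Yu$ for some $u\colon X\to NY$. By
Lemma~\ref{l:fibre}, the groups $\Hom(X,\Sigma NY^{-1})$ and
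$\Hom(I^1,\Sigma NY^0)$ are zero. The first vanishing lets us lift $u$ along
$Np$, and the second lets us extend the lift along $j$. Thus $u=(Np)wj$ for some
$w\colon I^0\to NY^0$. Naturality of $\varepsilon$ now gives
\[
f=\varepsilon_Y(Np)wj=p\,(\varepsilon_{Y^0}w)\,j,
\]
so $f$ factors through the morphism $\varepsilon_{Y^0}w\colon I^0\to Y^0$.
\end{proof}

\begin{lemma}\label{l:dense}
The functor $T\colon\cC\to\har{\cQ}$ is essentially surjective.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:full}, each object of $\har{\cQ}$ is isomorphic to $\cone(Tx)$
for a morphism $x\colon P\to P'$ in $\cP$. Let $\varphi\colon P\to E$ be a left
$\add\cE$-approximation. The cone $X$ of
$\left(\begin{smallmatrix}x\\\varphi\end{smallmatrix}\right)\colon P\to P'\oplus E$
lies in $\cC$ by Lemma~\ref{l:vanishing}(i), and $TX\cong\cone(Tx)$ because
$TE=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:functors}]
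First apply Lemmas~\ref{l:full} and \ref{l:dense} with the empty subcategory in
place of $\cE$. They say that
\[
-\ltens_{\cA}\HH^0\cA\colon\cA*\Sigma\cA\longrightarrow\har{\proj\HH^0\cA}
\]
is full, essentially surjective and bijective on extension groups. By the last
property, a $2$-term object lies in $\cC$ exactly when its image lies in
$\lperp(\Sigma\HH^0\cE)$. So $G$ is well-defined and has all three properties.

We have $FG\cong T|_{\cC}$, which also has all three properties by
Lemmas~\ref{l:full} and \ref{l:dense}. Since $G$ is essentially surjective and
bijective on extension groups, $F$ takes values in $\har{\cQ}$ and inherits the
three properties from $FG$. Both $F$ and $G$ are extriangulated, being
restrictions of triangle functors, and $\ker(FG)=J$ by Lemma~\ref{l:kernel}.
\end{proof}

Theorem~\ref{t:main} is now proved. We record an immediate consequence.

\begin{corollary}
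We have $\ker G\subseteq J$, and $FG$ induces an equivalence
$\cC/J\simeq\har{\cQ}$. The extriangulated structure transported to $\cC/J$ has
the same extension groups as $\cC$, and these are realised by the images of the
conflations of $\cC$.
\end{corollary}

This is the structure placed on $\cC/J$ by \cite[Thm.~A]{FGPPP}. For the
categories considered here, its existence is thus a consequence of the proof
rather than an input.

\begin{remark}\label{r:idempotents}
Every object of $\proj\cB$ is a summand of an object of $\cQ$, so $\cQ=\proj\cB$
whenever $\cQ$ is idempotent complete. This is so if $\cP$ is Krull--Schmidt,
for instance if $\HH^0\cA$ is Hom-finite over a field, since ideal quotients of
Krull--Schmidt categories are Krull--Schmidt. In general, $\har{\cQ}$ is a full
extension-closed subcategory of $\har{\proj\cB}$. Viewed as a functor to the
larger category, $F$ retains all of the other properties in
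Theorem~\ref{t:functors}, and its essential image is exactly $\har{\cQ}$.
\end{remark}

\section{Examples}\label{s:examples}

\begin{example}\label{e:idempotent}
Let $\Lambda$ be an ordinary algebra with an idempotent $e$. Let $\cA$ be the
full subcategory of $\Lambda$-modules on $e\Lambda$ and $(1-e)\Lambda$, and let
$\cE=\{e\Lambda\}$. Then the triangle of Section~\ref{s:tensor} is
\[
M\ltens_\Lambda\Lambda e\Lambda\longrightarrow M\longrightarrow
M\ltens_\Lambda\Lambda/\Lambda e\Lambda\longrightarrow
\Sigma(M\ltens_\Lambda\Lambda e\Lambda).
\]
Lemma~\ref{l:fibre} comes down to the fact that the right module
$\Lambda e\Lambda$ is a quotient of a direct sum of copies of $e\Lambda$.
\end{example}

\begin{example}\label{e:node}
We show that $F$ need not be essentially surjective onto $\har{\proj\cB}$. Let
$k$ be a field, and put $S=k[t]$, $\mathfrak{c}=t(t-1)S$ and
$R=k+\mathfrak{c}$. In Example~\ref{e:idempotent}, take
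\[
\Lambda=\begin{pmatrix}R&\mathfrak{c}\\S&S\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\text{so that}\qquad
\Lambda/\Lambda e\Lambda=S/\mathfrak{c}=k\times k.
\]
This is the Auslander order of an affine nodal curve, as studied by Burban and
Drozd \cite{BD}. It is a finite algebra over the Noetherian ring
$R=e\Lambda e$. Hence $\Hom(X,e\Lambda)$ is a finitely generated $R$-module for
every perfect $X$, and $\add\cE$ is covariantly finite in $\per\cA$.

A finitely generated projective $\Lambda$-module is the image of an idempotent
$u\in M_n(\Lambda)$, which we write as a $2\times2$ block matrix $(u_{ij})$ over
$S$. Its image and kernel on $S^{2n}$ are free, so $u(0)$ and $u(1)$ have the
same rank. These two idempotent matrices are block triangular, and
$u_{11}(0)=u_{11}(1)$. Therefore $u_{22}(0)$ and $u_{22}(1)$ have the same rank,
which means that every object of $\cQ$ is a free $(k\times k)$-module. Any
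object of $\har{\cQ}$ thus has the same Euler characteristic over both factors
of $k\times k$. In particular, the projective module $k\times0$ is not in the
essential image of $F$.
\end{example}

\end{document}
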